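\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\lb}{\overline{\lambda}}
\newcommand{\zb}{\overline{z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Change of Parameter for Near-Rectangular Jack Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the Jack polynomial $P^{(\tau)}_\nu$ in the Jack basis with a second parameter $\alpha$, where $\nu$ has $M$ columns and all columns other than the first and last have the same height. We prove that the coefficients are nonnegative, and remain so after multiplication by any $P^{(\alpha)}_\mu$, whenever $(M-1)\tau\le d\le\alpha$ for some integer $d$. This bound does not involve the number of rows, and it is sharp when $(M-1)\tau$ is an integer. For these shapes, the result answers a question of Anshelevich and Huang on Schur functions at every non-integer $\alpha$, and proves their extension of the Jack case of Haglund's conjecture for all ratios $\alpha/\tau\ge\lceil (M-1)\tau\rceil/\tau$. The conjecture for general shapes and smaller ratios remains open.
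\end{abstract}

\maketitle

\section{Introduction}
For each $\alpha>0$, the Jack polynomials $P^{(\alpha)}_\lambda$ form a basis of the symmetric functions, and $\alpha=1$ gives the Schur functions. Call a symmetric function $\alpha$-positive if its coefficients in this basis are nonnegative. Haglund conjectured that for integers $k\ge1$, the Schur coefficients of the normalized Macdonald polynomial $J_\lambda(x;q,q^k)/(1-q)^{|\lambda|}$ lie in $\mathbb{N}[q]$; see \cite{Yoo,AHW}. At $q=1$ this says that $P^{(1/k)}_\lambda$ is Schur positive, or dually, that every Schur function is $k$-positive. Anshelevich and Huang \cite{AH} recently conjectured that, more generally, $P^{(\tau)}_\nu$ is $m\tau$-positive for all $\tau>0$ and all integers $m\ge1$. They also ask in \cite[\S7]{AH} whether, for real $k>0$, the Schur function $s_\nu$ is $k$-positive exactly when $k\in\ZZ(\nu_1)$, where
\[\ZZ(M)=\{1,\dotsc,M-1\}\cup(M-1,\infty).\]
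They confirm this for hooks, where the coefficients had been computed by Yoo \cite{Yoo}, and they use a Gelfand pair to prove that all Schur functions are $2$-positive.

We treat partitions $\nu$ with $M$ columns whose columns $2,\dotsc,M-1$ have equal height. For $M\ge2$ these include all hooks, all rectangles, and all partitions with two or three columns. Our main result, Theorem~\ref{main}, is that $P^{(\tau)}_\nu P^{(\alpha)}_\mu$ is $\alpha$-positive for every $\mu$ as soon as $\alpha\ge\lceil (M-1)\tau\rceil$. In Section~\ref{positivity} we deduce that for these shapes the criterion $k\in\ZZ(\nu_1)$ is correct for every real $k$, except possibly at the integers $3\le k\le M-2$. We also obtain the corresponding cases of both conjectures, together with a version for skew Jack polynomials. We do not reach those remaining integers or general shapes, so neither conjecture is settled in full.

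The main tool is a Pieri-type rule, derived in Section~\ref{rules}, for a family of symmetric polynomials $N_\ba$ which do not depend on any Jack parameter. The rule is a sum over chains of vertical strips, with one explicit factor $K$ for each pair of consecutive strips. To prove it we pass through partially-symmetric polynomials and read off coefficients at vectors of eigenvalues. The pairing used for this is Cherednik's \cite{Ch}. Evaluation at eigenvalue vectors was used to obtain Pieri rules by Baratta \cite{Ba} for nonsymmetric Macdonald polynomials, and by Goodberry \cite{Go} and Concha and Lapointe \cite{CL} for partially-symmetric ones.

We use the rule twice. At the parameter $\tau$, it shows that $P^{(\tau)}_\nu$ is an integral of $N_\ba$. The measure in this integral is the one in the Killip--Nenciu model for circular ensembles \cite{KN}. At the parameter $\alpha$, it splits that integral into a sum of products of integrals of single factors $K$. These are nonnegative because $K$ is a positive definite function on a complex sphere, which we prove in Section~\ref{local}. Obtaining positivity from spheres is a classical idea in one variable \cite{Koo}. To apply it here, we identify $K$ with a matrix element of a product of $R$-matrices by the method of Korepin and Izergin \cite{Kor,Iz}. We then show that the product is positive definite by moving its parameters to infinity, as is done for the Yangian form in \cite{MTV}.

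\section{Jack polynomials and partial symmetrization}

\subsection{Jack polynomials}
We follow the conventions of \cite[VI.10]{Mac}. Throughout, $\alpha$ and $\tau$ are positive real numbers, and $P_\lambda=P^{(\alpha)}_\lambda$ is the monic Jack symmetric function. If $\lambda$ has at most $n$ parts, then $P_\lambda(1^n)>0$. The Pieri rule reads
\[e_aP_\mu=\sum_\lambda\psi'_{\lambda/\mu}P_\lambda,\]
summed over vertical strips $\lambda/\mu$ of size $a$, and every $\psi'_{\lambda/\mu}$ is positive. Iterating it gives the skew dual Cauchy identity \cite[VI.7]{Mac},
\[P^{(\alpha)}_\mu(x)\prod_{i,j}(1+x_iy_j)=\sum_\lambda P^{(\alpha)}_\lambda(x)P^{(1/\alpha)}_{\lambda'/\mu'}(y).\]
The product on the left also equals $\sum_\nu P^{(\tau)}_\nu(x)P^{(1/\tau)}_{\nu'}(y)$. Writing square brackets for the extraction of a coefficient, we get
\begin{equation}\label{duality}
\big[P^{(\alpha)}_\lambda\big]\,P^{(\tau)}_\nu P^{(\alpha)}_\mu=\big[P^{(1/\tau)}_{\nu'}\big]\,P^{(1/\alpha)}_{\lambda'/\mu'}.
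\end{equation}

\begin{dfn}
A near-rectangle of width $M\ge2$ is a partition
\[\nu=(M^{a-r},(M-1)^r,1^s),\qquad 0\le r<a,\quad s\ge0.\]
\end{dfn}

\begin{ex}
The partition $(5,5,4,1,1)$ is a near-rectangle with $(a,r,s)=(3,1,2)$. Its column heights are $5,3,3,3,2$. The partition $(4,2)$ is not a near-rectangle, because its two middle columns have different heights.
\end{ex}

\subsection{Cherednik operators}
Fix $n$, and let $s_{ij}$ exchange $x_i$ and $x_j$ in $\C[x_1,\dotsc,x_n]$. Put $s_i=s_{i,i+1}$ and $\partial_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$, and define the operators
\[\xi_i=\alpha x_i\frac{\partial}{\partial x_i}+\sum_{j<i}\partial_{ij}x_j+\sum_{j>i}x_j\partial_{ij},\qquad \Phi F=x_nF(x_n,x_1,\dotsc,x_{n-1}).\]
We need the following facts from \cite[\S\S3--4]{KS}. The $\xi_i$ commute, and for $i<n$,
\begin{gather}
\xi_is_i=s_i\xi_{i+1}+1,\qquad \xi_js_i=s_i\xi_j\quad(j\ne i,i+1),\label{hecke}\\
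\xi_i\Phi=\Phi\xi_{i+1},\qquad \xi_n\Phi=\Phi(\xi_1+\alpha).\label{raising}
\end{gather}
If $f$ is a symmetric polynomial, then $f(\xi)P_\lambda=f(\lb)P_\lambda$, where
\[\lb_i=\alpha\lambda_i-i+1.\]

For polynomials $f(y_1,\dotsc,y_n)$ and $F(x_1,\dotsc,x_n)$, set
\[\{f,F\}=\big(f(\xi)F\big)(1^n).\]
If $C$ is a set of indices, $y_C$ denotes the list of the $y_i$ with $i\in C$. For disjoint sets $C_1,C_2$, put
\[\omega(C_1,C_2)=\prod_{i\in C_1}\prod_{j\in C_2}\frac{y_i-y_j+1}{y_i-y_j}.\]
Finally, for an interval $B\subseteq[1,n]$, let $e_B$ be the average over all permutations of the variables $x_i$ with $i\in B$.

\begin{lem}\label{pairing}
The pairing has the following properties.
\begin{enumerate}
\item $\{f,\Phi F\}=\{f(y_2,\dotsc,y_n,y_1+\alpha),F\}$.
\item Split the interval $B$ into an initial segment $B_1$ and a final segment $B_2$. If $f$ is symmetric in $y_{B_1}$ and in $y_{B_2}$, then $\{f,e_BF\}=\{f',F\}$, where
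\[f'=\binom{|B|}{|B_1|}^{-1}\sum_{\substack{C_1\sqcup C_2=B\\|C_1|=|B_1|}}\omega(C_1,C_2)\,f(\dotsc,y_{C_1},y_{C_2},\dotsc).\]
This $f'$ is a polynomial, symmetric in $y_B$. If $f$ is symmetric in $y_B$, then $f'=f$.
\end{enumerate}
\end{lem}

\begin{proof}
Neither $\Phi$ nor $s_i$ changes the value of a polynomial at $1^n$. So \eqref{raising} gives the first claim, and \eqref{hecke} gives $\{f,s_iF\}=\{\sigma_if,F\}$ with
\[\sigma_i=s_i+\frac{1}{y_i-y_{i+1}}(1-s_i)=1+\frac{y_i-y_{i+1}-1}{y_i-y_{i+1}}(s_i-1).\]
These are the degenerate Demazure--Lusztig operators. They preserve polynomials and satisfy the Coxeter relations of $S_n$. Hence $|B|!\,\{f,e_BF\}=\{\Sigma f,F\}$ for $\Sigma=\sum_{w\in S_B}\sigma_w$.

Since $(\sigma_i-1)\Sigma=0$, we have $s_i\Sigma=\Sigma$ for each $s_i\in S_B$. Therefore $\Sigma f=\sum_{w\in S_B}w(cf)$ for a single rational function $c$. The coefficient of the longest permutation in $\Sigma$ comes only from the longest $\sigma_w$, and it shows that
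\[c=\prod_{\substack{i<j\\ i,j\in B}}\frac{y_i-y_j+1}{y_i-y_j}.\]
If $f$ is symmetric in $y_B$, then each $\sigma_i$ fixes $f$ and $\Sigma f=|B|!\,f$. In particular $\sum_ww(c)=|B|!$. For general $f$ as in the statement, sum over $S_{B_1}\times S_{B_2}$ first and use this last identity on $B_1$ and on $B_2$. The result is $\Sigma f=|B|!\,f'$.
\end{proof}

Taking $f=1$, we record that
\begin{equation}\label{binomial}
\sum_{C\subseteq B,\ |C|=h}\omega(B\setminus C,C)=\binom{|B|}{h}.
\end{equation}

\subsection{Disk polynomials}
For $\zeta>0$, let $m_\zeta$ be the probability measure on the unit disk with density $\frac{\zeta}{\pi}(1-z\zb)^{\zeta-1}$. For integers $r,s\ge0$, the disk polynomial is
\[D^\zeta_{r,s}(z)=\zb^{\,s-r}\sum_{h=0}^r\binom rh\frac{(\zeta+s)_h}{(\zeta)_h}(z\zb-1)^h.\]
It is a positive multiple of $\zb^{\,s-r}$ (if $r\le s$) or $z^{r-s}$ (if $r\ge s$) times the Jacobi polynomial of degree $\min(r,s)$ in $2z\zb-1$ with parameters $(\zeta-1,|r-s|)$. Note that $D^\zeta_{0,0}=1$.

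\begin{lem}\label{disk}
The following facts are classical.
\begin{enumerate}
\item \cite{Koo} The $D^\zeta_{r,s}$ form an orthogonal basis of $\C[z,\zb]$ with respect to $m_\zeta$.
\item \cite[\S7.1]{AAR} If $0<\zeta\le\eta$, then $D^\eta_{r,s}$ is a nonnegative combination of the $D^\zeta_{r-h,s-h}$.
\item \cite{Fo} Let $d\ge1$ be an integer. The inner product $\langle\phi,\chi\rangle$ of two independent uniform unit vectors in $\C^{d+1}$ has distribution $m_d$, and $D^d_{r,s}(\langle\phi,\chi\rangle)$ is a positive semidefinite kernel on the unit sphere.
\end{enumerate}
\end{lem}

Our inner products are conjugate-linear in the first argument.

\section{Properties of the local factor}\label{local}

\subsection{Recursion}
The following function will carry the interaction between two consecutive strips. Up to normalization it is a modified Izergin determinant, in the terminology of \cite{BSV}.

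\begin{dfn}
For $u=(u_1,\dotsc,u_r)$ and $v=(v_1,\dotsc,v_s)$, let
\[K(u;v;z)=\zb^{\,s-r}\sum_{A\subseteq[1,r]}(z\zb-1)^{|A|}\prod_{i\in A}\left(\prod_{l\notin A}\frac{u_i-u_l-1}{u_i-u_l}\prod_{j=1}^s\frac{u_i-v_j}{u_i-v_j-1}\right).\]
\end{dfn}

\begin{lem}\label{korepin}
As rational functions of $u$ and $v$, the $K(u;v;z)$ satisfy, and are determined by, the following conditions.
\begin{enumerate}
\item $K$ is symmetric in $u$, and $K=z^r$ if $s=0$.
\item If $s\ge1$, then $K\prod_i(u_i-v_1-1)$ is a polynomial in $v_1$ of degree at most $r$, and $K\to\zb\,K(u;v_2,\dotsc,v_s;z)$ as $v_1\to\infty$.
\item If $r,s\ge1$, then at $v_1=u_1$ we have $K=K(u_2,\dotsc,u_r;v_2,\dotsc,v_s;z)$.
\end{enumerate}
Moreover, $K$ is a polynomial in $z$ and $\zb$.
\end{lem}

\begin{proof}
The value for $s=0$ follows from \eqref{binomial}, and the rest of (1) and (2) is visible in the definition. When $v_1=u_1$, the terms with $1\in A$ vanish. In the other terms, the factors involving $u_1$ cancel those involving $v_1$, which gives (3).

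The three conditions prescribe the coefficient of $v_1^r$ in the polynomial of (2), as well as its values at $u_1,\dotsc,u_r$. Lagrange interpolation and induction on $s$ give both uniqueness and polynomiality in $z,\zb$.
\end{proof}

\begin{lem}\label{strings}
If $\zeta>0$, $u=(\zeta+r-1,\dotsc,\zeta+1,\zeta)$ and $v=(-1,\dotsc,-s)$, then $K(u;v;z)=D^\zeta_{r,s}(z)$.
\end{lem}

\begin{proof}
The product over $i\in A$, $l\notin A$ vanishes unless $A$ indexes the smallest entries $\zeta,\dotsc,\zeta+h-1$ of $u$, where $h=|A|$. By \eqref{binomial}, it then equals $\binom rh$. For each $i$ the product over $j$ telescopes to $(u_i+s)/u_i$, and these factors multiply to $(\zeta+s)_h/(\zeta)_h$.
\end{proof}

\subsection{$R$-matrices}
Let $g\ge2$ be an integer. On $\C^g\otimes\C^g$, let $\sP$ be the flip and let $\sQ=\sum_{a,b}E_{ab}\otimes E_{ab}$ be its partial transpose. Both are Hermitian, with $\sP^2=1$ and $\sQ^2=g\sQ$.

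Consider a tensor product of $r+s$ copies of $\C^g$, called sites. We label them $1,\dotsc,r$ (the first type) and $1',\dotsc,s'$ (the second type), and give them the real parameters
\[t_i=u_i,\qquad t_{j'}=v_j+g/2.\]
For distinct sites $k,l$, define an operator acting on those two factors by
\[R_{kl}=\begin{cases}\dfrac{t_k-t_l+\sP_{kl}}{t_k-t_l+1}&\text{if $k,l$ have the same type,}\\[4mm]
1-\dfrac{\sQ_{kl}}{t_k-t_l+g/2}&\text{otherwise.}\end{cases}\]
Suppose $\pi$ and $\pi'$ are linear orders of the sites. Pass from $\pi$ to $\pi'$ by exchanging neighbors, and apply $R_{kl}$ whenever $(\dotsc,k,l,\dotsc)$ becomes $(\dotsc,l,k,\dotsc)$. Call the resulting operator $U(\pi',\pi)$. For a unit vector $\phi\in\C^g$, let $\Omega(\phi)=\phi^{\otimes r}\otimes\overline{\phi}^{\otimes s}$.

\begin{lem}\label{matrixelement}
Assume the parameters avoid the poles of the expressions involved. Then $U(\pi',\pi)$ does not depend on the sequence of exchanges. If $\pi$ lists all sites of the first type first, and $\pi'$ lists them last, then for unit vectors $\phi$ and $\chi$,
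\[K(u;v;\langle\phi,\chi\rangle)=\prod_{i,j}\frac{u_i-v_j}{u_i-v_j-1}\;\big\langle\Omega(\phi),U(\pi',\pi)\Omega(\chi)\big\rangle.\]
\end{lem}

\begin{proof}
This is done in Appendix~\ref{appendix}.
\end{proof}

\subsection{Positive definiteness}
Say that real vectors $u,v$ are $d$-separated if
\begin{itemize}
\item $|u_i-u_l|\ge1$ and $|v_i-v_l|\ge1$ whenever $i\ne l$, and
\item every difference $u_i-v_j$ is either at most $0$ or at least $d+1$.
\end{itemize}

\begin{thm}\label{posdef}
Let $d\ge1$ be an integer and let $u,v$ be $d$-separated. Then for $0<\zeta\le d$ and all $r',s'\ge0$,
\[\int K(u;v;z)\,\overline{D^\zeta_{r',s'}(z)}\,dm_\zeta(z)\ge0.\]
\end{thm}

\begin{proof}
Take $g=d+1$. In terms of the parameters $t_k$, the hypothesis says that $|t_k-t_l|\ge1$ for sites of the same type and $|t_k-t_l|\ge g/2$ for sites of different types. Multiplying every $t_k$ by a number $L>1$ makes these inequalities strict. The integral is continuous as $L$ decreases to $1$, since the $u_i$ are distinct and no $u_i-v_j$ equals $1$. We may therefore assume strict inequalities.

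Let $\pi$ be an order with the sites of the first type first, let $\pi^{\mathrm{rev}}$ be its reverse, and put $W=U(\pi^{\mathrm{rev}},\pi)$. We claim that $W$ is positive definite.

Given a sequence of exchanges from $\pi$ to $\pi^{\mathrm{rev}}$, run it backwards and reverse every order in it. This is again a sequence from $\pi$ to $\pi^{\mathrm{rev}}$, and it applies the same operators $R_{kl}$ in the opposite succession. Each $R_{kl}$ is Hermitian, so Lemma~\ref{matrixelement} gives $W^*=W$. Next, with $t=t_k-t_l$, the eigenvalues of $R_{kl}$ are
\[1\ \text{ and }\ \frac{t-1}{t+1},\qquad\text{or}\qquad 1\ \text{ and }\ \frac{t-g/2}{t+g/2},\]
according to whether or not the types agree. As we scale the parameters by $L\in[1,\infty)$, the operator $W$ thus stays Hermitian and invertible, and it tends to the identity as $L\to\infty$. No eigenvalue can change sign, which proves the claim.

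Each $u_i-v_j$ is negative or greater than $g$, so the prefactor in Lemma~\ref{matrixelement} is positive. It follows that $K(u;v;\langle\phi,\chi\rangle)$ is a positive semidefinite kernel on the unit sphere of $\C^{d+1}$. By Lemma~\ref{disk}(3) and the Schur product theorem, so is its product with $\overline{D^d_{r',s'}(\langle\phi,\chi\rangle)}$. Integrating over $\phi$ and $\chi$ proves the theorem for $\zeta=d$.

By Lemma~\ref{disk}(1), $K$ is now a nonnegative combination of the disk polynomials $D^d$. By Lemma~\ref{disk}(2), it is a nonnegative combination of the $D^\zeta$ for every $\zeta\le d$, and orthogonality finishes the proof.
\end{proof}

\section{Multiplication rules}\label{rules}

\subsection{Setup and notation}
For a finite set $S$ of positive integers, let $x_S=\prod_{i\in S}x_i$, and let $1_S$ be its indicator vector.

\begin{dfn}
For a sequence $\ba=(a_1,\dotsc,a_M)$ of nonnegative integers, define the symmetric function
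\[N_\ba(x;z_1,\dotsc,z_{M-1})=\sum_{\substack{S_1,\dotsc,S_M\\|S_j|=a_j}}x_{S_1}\dotsm x_{S_M}\prod_{j=1}^{M-1}z_j^{|S_j\setminus S_{j+1}|}\,\zb_j^{\,|S_{j+1}\setminus S_j|}.\]
\end{dfn}

When all $z_j=1$, this is $e_{a_1}\dotsm e_{a_M}$. Suppose now that $\lambda^-=\lambda-1_I$, $\lambda$ and $\lambda^+=\lambda+1_J$ are all partitions, so that $I$ and $J$ are the rows of two consecutive vertical strips. We attach to them the factor
\[K_{\lambda^-,\lambda,\lambda^+}(z)=K\big(\lb_{I\setminus J};\,\lb_{J\setminus I};\,z\big).\]
It depends on $\alpha$ through $\lb$.

\begin{lem}\label{gaps}
The vectors $\lb_{I\setminus J}$ and $\lb_{J\setminus I}$ are $d$-separated for every $d\le\alpha$.
\end{lem}

\begin{proof}
For $i<j$ we have $\lb_i-\lb_j=\alpha(\lambda_i-\lambda_j)+j-i\ge1$. It remains to consider $i\in I\setminus J$ and $j\in J\setminus I$ with $i<j$. Since $\lambda-1_I$ is a partition, $\lambda_i-1\ge\lambda_j$. Thus $\lb_i-\lb_j\ge\alpha+1$.
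\end{proof}

\subsection{Partially-symmetric families}
We work in $n$ variables, with partitions of at most $n$ parts, and complements are taken in $[1,n]$. Write $\omega_\lambda$ for $\omega$ evaluated at $y=\lb$, and let $L_a=[n-a+1,n]$.

A family of size $a$ is a collection of polynomials $F_S$, indexed by the $a$-subsets of $[1,n]$, such that $wF_S=F_{w(S)}$ for all $w\in S_n$. In particular $F_{L_a}$ is symmetric in the first $n-a$ variables and in the last $a$ variables. We say that the family has weights $c(\lambda,I)$ if $c$ is finitely supported and
\[\binom na\{f,F_{L_a}\}=\sum_{\lambda,\ |I|=a}c(\lambda,I)\,f(\lb_{I^c},\lb_I)\]
for every polynomial $f$ with the same two symmetries.

\begin{lem}\label{operations}
Let $F$ be a family of size $a$ with weights $c$.
\begin{enumerate}
\item The family $G_T=\sum_{S\supseteq T}F_S$ of size $h\le a$ has weights
\[c'(\lambda,A)=\sum_{I\supseteq A}c(\lambda,I)\,\omega_\lambda(I\setminus A,A).\]
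\item The family $G_T=\sum_{S\subseteq T}F_S$ of size $h\ge a$ has weights
\[c'(\lambda,H)=\sum_{I\subseteq H}c(\lambda,I)\,\omega_\lambda(H^c,H\setminus I).\]
\item Suppose $c(\lambda,J^c)=0$ whenever $\lambda+1_J$ is not a partition. Then the family $G_T=x_TF_{T^c}$ of size $n-a$ has weights
\[c'(\lambda+1_J,J)=c(\lambda,J^c),\]
with all other weights equal to zero.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), we have $G_{L_h}=\binom{n-h}{a-h}e_{[1,n-h]}F_{L_a}$. A test polynomial $f$ for size $h$ is symmetric in the first $n-h$ variables, so Lemma~\ref{pairing}(2) gives
\[\binom nh\{f,G_{L_h}\}=\binom nh\binom{n-h}{a-h}\{f,F_{L_a}\}=\binom na\binom ah\{f,e_{L_a}F_{L_a}\}.\]
Apply the same lemma with $B=L_a$ and $B_2=L_h$. It replaces $\binom ahf$ by
\[\sum_{A\subseteq L_a,\ |A|=h}\omega(L_a\setminus A,A)\,f(y_{A^c},y_A),\]
which is a test polynomial for size $a$. Evaluating it at $(\lb_{I^c},\lb_I)$, whose entries are distinct, gives the stated weights.

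In (2), we have $G_{L_h}=\binom hae_{L_h}F_{L_a}$, and so
\[\binom nh\{f,G_{L_h}\}=\binom na\binom{n-a}{n-h}\{f,e_{[1,n-a]}F_{L_a}\}.\]
This time we use Lemma~\ref{pairing}(2) with $B=[1,n-a]$ and $B_1=[1,n-h]$. After evaluation at $(\lb_{I^c},\lb_I)$, the sets $C_1,C_2$ become $H^c$ and $H\setminus I$.

In (3), put $b=n-a$. Then $G_{L_b}=\Phi^bF_{L_a}$, and Lemma~\ref{pairing}(1) replaces $f$ by
\[f(y_{b+1},\dotsc,y_n,y_1+\alpha,\dotsc,y_b+\alpha).\]
At $(\lb_J,\lb_{J^c})$ this takes the value $f(\overline{\kappa}_{J^c},\overline{\kappa}_J)$, where $\kappa=\lambda+1_J$.
\end{proof}

\subsection{The Pieri rule}
\begin{thm}\label{pieri}
For every partition $\mu$ and every $\alpha>0$,
\[N_\ba P_\mu=\sum\ \prod_{j=1}^M\psi'_{\lambda^j/\lambda^{j-1}}\prod_{j=1}^{M-1}K_{\lambda^{j-1},\lambda^j,\lambda^{j+1}}(z_j)\;P_{\lambda^M},\]
where the sum is over chains $\mu=\lambda^0\subseteq\lambda^1\subseteq\dotsb\subseteq\lambda^M$ in which $\lambda^j/\lambda^{j-1}$ is a vertical strip of size $a_j$.
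\end{thm}

\begin{proof}
It suffices to work in $n\ge|\mu|+a_1+\dotsb+a_M$ variables and with all $z_j\ne0$. Let $\widetilde P_\lambda=P_\lambda/P_\lambda(1^n)$, so that $\{f,\widetilde P_\lambda\}=f(\lb)$ for symmetric $f$. Let $F^j_S$ be the part of $N_{(a_1,\dotsc,a_j)}\widetilde P_\mu$ which comes from the terms with $S_j=S$. This is a family of size $a_j$. We show by induction that its weight at $(\lambda,I)$ is
\begin{equation}\label{weights}
\sum\ \prod_{i=1}^j\omega_{\lambda^{i-1}}(I_i,I_i^c)\prod_{i=1}^{j-1}K_{\lambda^{i-1},\lambda^i,\lambda^{i+1}}(z_i),
\end{equation}
summed over chains of partitions $\lambda^i=\lambda^{i-1}+1_{I_i}$ with $|I_i|=a_i$, $\lambda^0=\mu$, $\lambda^j=\lambda$ and $I_j=I$.

We first note when $\omega_\lambda(J,J^c)$ vanishes. A difference $\lb_p-\lb_i$ equals $-1$ exactly when $i=p-1$ and $\lambda_{p-1}=\lambda_p$. Hence $\omega_\lambda(J,J^c)=0$ exactly when there is an index $p>1$ with
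\begin{equation}\label{bad}
p\in J,\qquad p-1\notin J,\qquad\lambda_{p-1}=\lambda_p,
\end{equation}
that is, when $\lambda+1_J$ is not a partition.

The family of size $0$ consisting of $\widetilde P_\mu$ has the single weight $c(\mu,\emptyset)=1$. Parts (2) and (3) of Lemma~\ref{operations}, with $h=n-a_1$, now give \eqref{weights} for $j=1$.

For the inductive step, write $a=a_j$, $b=a_{j+1}$ and $z=z_j$. If $|S|=a$ and $|S'|=b$, then
\[z^{|S\setminus S'|}\,\zb^{\,|S'\setminus S|}=\zb^{\,b-a}(z\zb)^{|S\setminus S'|}=\zb^{\,b-a}\sum_{T\subseteq S\setminus S'}(z\zb-1)^{|T|}.\]
Consequently $F^{j+1}_{S'}=x_{S'}G_{(S')^c}$, where
\[G_C=\zb^{\,b-a}\sum_{T\subseteq C}(z\zb-1)^{|T|}\sum_{S\supseteq T}F^j_S.\]
Apply parts (1) and (2) of Lemma~\ref{operations} for each size of $T$. A weight of $F^j$ at $(\lambda,I)$ contributes to the weight of $G$ at $(\lambda,J^c)$ with the multiplier
\begin{equation}\label{multiplier}
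\zb^{\,b-a}\sum_{A\subseteq I\setminus J}(z\zb-1)^{|A|}\,\omega_\lambda(I\setminus A,A)\,\omega_\lambda(J,J^c\setminus A).
\end{equation}
By induction we only need those $(\lambda,I)$ for which $\lambda-1_I$ is a partition.

Suppose $\lambda+1_J$ is not a partition, and choose $p$ as in \eqref{bad}. If $p-1\notin A$, the pair $(p,p-1)$ makes $\omega_\lambda(J,J^c\setminus A)$ vanish. If $p-1\in A$, then $p-1\in I$, and this forces $p\in I$ because $\lambda-1_I$ is a partition. As $p\notin A$, the same pair makes $\omega_\lambda(I\setminus A,A)$ vanish. So \eqref{multiplier} is zero, and the hypothesis of Lemma~\ref{operations}(3) holds for $G$.

Suppose instead that $\lambda+1_J$ is a partition. Then $\omega_\lambda(J,J^c)\ne0$, and we can factor it out of \eqref{multiplier}. This leaves the ratio $\omega_\lambda(I\setminus A,A)/\omega_\lambda(J,A)$, in which the indices in $I\cap J$ cancel. The ratio is therefore
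\[\prod_{i\in A}\left(\prod_{l\in(I\setminus J)\setminus A}\frac{\lb_i-\lb_l-1}{\lb_i-\lb_l}\prod_{p\in J\setminus I}\frac{\lb_i-\lb_p}{\lb_i-\lb_p-1}\right).\]
Since $b-a=|J\setminus I|-|I\setminus J|$, the multiplier equals $\omega_\lambda(J,J^c)K_{\lambda-1_I,\lambda,\lambda+1_J}(z)$. Lemma~\ref{operations}(3) completes the induction.

Finally, apply Lemma~\ref{operations}(1) to $F^M$ with $h=0$. For symmetric $f$ we obtain
\[\{f,N_\ba\widetilde P_\mu\}=\sum_\lambda C_\lambda f(\lb),\]
where $C_\lambda$ is the sum over $I$ of \eqref{weights} with $j=M$. Symmetric polynomials separate the strictly decreasing vectors $\lb$, so $N_\ba\widetilde P_\mu=\sum_\lambda C_\lambda\widetilde P_\lambda$. The case $M=1$ says that
\[\omega_\mu(J,J^c)=\psi'_{\lambda/\mu}\,P_\lambda(1^n)/P_\mu(1^n)\qquad\text{for }\lambda=\mu+1_J.\]
Substituting this for each $\omega$ in \eqref{weights}, the evaluations telescope and we get the stated formula.
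\end{proof}

\subsection{An integral for near-rectangles}
\begin{prop}\label{integral}
Let $\nu=(M^{a-r},(M-1)^r,1^s)$ be a near-rectangle, and let $\ba=(a,\dotsc,a,a-r+s)$ have length $M$. For each $\tau>0$ there is a constant $C>0$ such that
\[P^{(\tau)}_\nu=C\int N_\ba(x;z_1,\dotsc,z_{M-1})\,\overline{D^{(M-1)\tau}_{r,s}(z_{M-1})}\;\prod_{j=1}^{M-1}dm_{j\tau}(z_j).\]
\end{prop}

\begin{proof}
Expand $N_\ba$ by Theorem~\ref{pieri}, with $\mu=\emptyset$ and with Jack parameter $\tau$. Every chain has $\lambda^1=(1^a)$. Suppose that a chain has $\lambda^{j-1}=((j-1)^a)$ and $\lambda^j=(j^a)$, so that $I=[1,a]$. The next strip must occupy rows
\[J=[1,a-r']\cup[a+1,a+s']\]
for some $r',s'\ge0$. After adding $a-1$ to every entry, which does not change $K$, we have
\[\lb^{\,j}_{I\setminus J}=(j\tau+r'-1,\dotsc,j\tau),\qquad\lb^{\,j}_{J\setminus I}=(-1,\dotsc,-s').\]
By Lemma~\ref{strings}, the factor depending on $z_j$ is $D^{j\tau}_{r',s'}(z_j)$.

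If $j<M-1$, orthogonality shows that the $z_j$ integral vanishes unless $r'=s'=0$, that is, unless $\lambda^{j+1}=((j+1)^a)$. If $j=M-1$, it vanishes unless $(r',s')=(r,s)$, that is, unless $\lambda^M=\nu$. Exactly one chain survives. Its coefficient is a product of Pieri coefficients and the squared norm of $D^{(M-1)\tau}_{r,s}$, so it is positive.
\end{proof}

\section{Positivity}\label{positivity}

\subsection{The main result}
We can now compare the two Jack parameters.

\begin{thm}\label{main}
Let $\nu$ be a near-rectangle of width $M$, and suppose that
\[(M-1)\tau\le d\le\alpha\]
for some integer $d$. Then $P^{(\tau)}_\nu P^{(\alpha)}_\mu$ is $\alpha$-positive for every partition $\mu$. In particular, $P^{(\tau)}_\nu$ is $\alpha$-positive.
\end{thm}

\begin{proof}
Multiply the formula of Proposition~\ref{integral} by $P^{(\alpha)}_\mu$. Since $N_\ba$ contains no Jack parameter, we may expand the integrand by Theorem~\ref{pieri} at the parameter $\alpha$. The coefficient of $P^{(\alpha)}_\lambda$ is
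\begin{equation}\label{coefficient}
C\sum\ \prod_{j=1}^M\psi'_{\lambda^j/\lambda^{j-1}}\prod_{j=1}^{M-1}\int K_{\lambda^{j-1},\lambda^j,\lambda^{j+1}}(z)\,\overline{D^{j\tau}_{r_j,s_j}(z)}\,dm_{j\tau}(z),
\end{equation}
summed over chains from $\mu$ to $\lambda$. Here $(r_j,s_j)=(0,0)$ for $j<M-1$, and $(r_{M-1},s_{M-1})=(r,s)$. The arguments of each $K$ are $d$-separated by Lemma~\ref{gaps}, and $0<j\tau\le d$. By Theorem~\ref{posdef}, every integral in \eqref{coefficient} is nonnegative.
\end{proof}

\begin{rem}
For $\tau=\alpha$, the nonnegativity of these coefficients for all $\nu$ would follow from Stanley's positivity conjecture \cite[Conjecture 8.3]{St}. Theorem~\ref{main} meets that case only when $M=2$ and $\alpha$ is an integer.
\end{rem}

\subsection{Sharpness}
\begin{prop}\label{sharp}
Let $\nu$ be any partition with $\nu_1=M\ge2$. If
\[(M-1)\tau-\min(1,\tau)<\alpha<(M-1)\tau,\]
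then $P^{(\tau)}_\nu$ is not $\alpha$-positive.
\end{prop}

\begin{proof}
Let $n=|\nu|$. By \eqref{duality}, the coefficient of $P^{(\alpha)}_{(1^n)}$ in $P^{(\tau)}_\nu$ is the coefficient of $P^{(1/\tau)}_{\nu'}$ in $P^{(1/\alpha)}_{(n)}$. The latter function is a positive multiple of the degree $n$ part of $\prod_i(1-y_i)^{-\alpha}$. This product is the Cauchy kernel for the parameter $1/\tau$, with all power sums in the second alphabet set to $\alpha/\tau$. By the specialization formula \cite[VI.(10.25)]{Mac}, the coefficient is a positive multiple of
\[\prod_{(i,j)\in\nu}\big(\alpha-(j-1)\tau+i-1\big),\]
where $i$ is the row and $j$ is the column. In the stated range, the factor for $(1,M)$ is negative and all others are positive.
\end{proof}

Thus when $(M-1)\tau$ is an integer, $[(M-1)\tau,\infty)$ is the largest unbounded interval of values of $\alpha$ on which a near-rectangular $P^{(\tau)}_\nu$ is $\alpha$-positive.

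\subsection{Consequences}
We begin with the question of Anshelevich and Huang.

\begin{cor}\label{schur}
Let $\nu$ be a near-rectangle of width $M$, and let $k>0$ be a real number which is not one of the integers $3,\dotsc,M-2$. Then $s_\nu$ is $k$-positive if and only if $k\in\ZZ(M)$. For $M\le4$ there are no excluded values.
\end{cor}

\begin{proof}
For $k\ge M-1$, use Theorem~\ref{main} with $\tau=1$ and $d=M-1$. The case $k=1$ is trivial, and $k=2$ is \cite[Theorem 2.4]{AH}, which states that all Schur functions are $2$-positive. For $M-2<k<M-1$, positivity fails by Proposition~\ref{sharp}.

It remains to rule out non-integers $k<M-2$. Only partitions $\lambda$ with $\lambda_1\le\nu_1$ occur in the expansion of $s_\nu$. For such $\lambda$, the coefficient of $x_1^{\nu_1}$ in $P_\lambda$ is $P_{(\lambda_2,\lambda_3,\dotsc)}(x_2,x_3,\dotsc)$ if $\lambda_1=\nu_1$, and is zero otherwise \cite[VI.4, Example 1]{Mac}. Hence deleting the first row of $\nu$ preserves $k$-positivity. After deleting $a-1$ rows we are left with the hook $(M,1^s)$ or $(M-1,1^s)$. By \cite[Corollary 2.5.1]{AH}, the Schur function of a hook $\kappa$ is $k$-positive if and only if $k\in\ZZ(\kappa_1)$. Our $k$ lies in neither $\ZZ(M)$ nor $\ZZ(M-1)$.
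\end{proof}

Taking $d=\lceil(M-1)\tau\rceil$ in Theorem~\ref{main} gives the following part of their conjecture.

\begin{cor}
Let $\nu$ be a near-rectangle of width $M$, and let $\tau>0$. Then $P^{(\tau)}_\nu$ is $m\tau$-positive for all real $m\ge M-1+1/\tau$. If $(M-1)\tau$ is an integer, this holds for all real $m\ge M-1$.
\end{cor}

The dual statement, obtained from \eqref{duality} with $\tau=1$, concerns Haglund's conjecture at $q=1$. It places no condition on the Jack polynomial being expanded.

\begin{cor}
Let $\kappa$ be a partition with $M\ge2$ rows, such that $\kappa_2,\dotsc,\kappa_{M-1}$ are all equal. For every real $k\ge M-1$ and every skew shape $\lambda/\mu$, the coefficient of $s_\kappa$ in $P^{(1/k)}_{\lambda/\mu}$ is nonnegative.
\end{cor}

As a check on \eqref{coefficient}, we work out one coefficient and compare it with a direct expansion.

\begin{ex}
We find the coefficient of $P^{(\alpha)}_{221}$ in $s_{32}$. Here $\tau=1$, $M=3$ and $(a,r,s)=(2,1,0)$, so $\ba=(2,2,1)$. The polynomial $D^2_{1,0}=z$ has squared norm $1/3$, which gives $C=3$. Put $w=1-z\zb$. We will use
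\[\int w\,dm_1=\frac12,\qquad 3\int z\zb\,(1-cw)\,dm_2=1-\frac c2.\]
Two chains contribute.

The chain $\emptyset\subset(1,1)\subset(2,2)\subset(2,2,1)$ has Pieri coefficients with product $\frac{\alpha(\alpha+3)}{(\alpha+1)^2}$. Its local factors are $1$ and $z\big(1-\frac{\alpha+1}{\alpha}w\big)$, so it contributes
\[\frac{\alpha(\alpha+3)}{(\alpha+1)^2}\cdot1\cdot\frac{\alpha-1}{2\alpha}.\]
The chain $\emptyset\subset(1,1)\subset(2,1,1)\subset(2,2,1)$ has Pieri coefficients with product $\frac{4\alpha^2}{(\alpha+1)^2}$. Its local factors are $1-\frac{\alpha+1}{\alpha}w$ and
\[K\big((2\alpha,\alpha-2);(\alpha-1);z\big)=z\Big(1-\frac{\alpha+1}{2\alpha}w\Big),\]
so it contributes
\[\frac{4\alpha^2}{(\alpha+1)^2}\cdot\frac{\alpha-1}{2\alpha}\cdot\frac{3\alpha-1}{4\alpha}.\]
The total is $(\alpha-1)(2\alpha+1)/(\alpha+1)^2$.

For comparison, in three variables we have $s_{32}=m_{32}+m_{311}+2m_{221}$ and
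\[P_{32}=m_{32}+\frac{2}{\alpha+1}m_{311}+\frac{3\alpha+5}{(\alpha+1)^2}m_{221},\qquad P_{311}=m_{311}+\frac{2}{\alpha+1}m_{221}.\]
Solving this triangular system gives the same coefficient,
\[2-\frac{3\alpha+5}{(\alpha+1)^2}-\frac{\alpha-1}{\alpha+1}\cdot\frac{2}{\alpha+1}=\frac{(\alpha-1)(2\alpha+1)}{(\alpha+1)^2}.\]
\end{ex}

\appendix

\section{Proof of Lemma~\ref{matrixelement}}\label{appendix}

\subsection{Independence of the path}
By the Coxeter presentation of the symmetric group, it is enough to check three kinds of relations. Operators on disjoint pairs of sites commute. The identities $\sP^2=1$ and $\sQ^2=g\sQ$ give $R_{kl}R_{lk}=1$. What remains is
\begin{equation}\label{ybe}
R_{kl}R_{km}R_{lm}=R_{lm}R_{km}R_{kl}.
\end{equation}
This says that the loop through the six orders of $\{k,l,m\}$ acts as the identity. That statement does not depend on where the loop starts, so we may assume that $k$ and $l$ have the same type.

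Let $Y(t)=1+\sP/t$. Yang's solution of the Yang--Baxter equation is the identity
\[Y_{12}(a)Y_{13}(a+b)Y_{23}(b)=Y_{23}(b)Y_{13}(a+b)Y_{12}(a).\]
If $m$ has the same type as $k$ and $l$, this is \eqref{ybe} up to scalars. Otherwise, transpose in the third factor. With $\widetilde Y(t)=1+\sQ/t$, we get
\[Y_{12}(a)\widetilde Y_{23}(b)\widetilde Y_{13}(a+b)=\widetilde Y_{13}(a+b)\widetilde Y_{23}(b)Y_{12}(a).\]
Take the factors $1,2,3$ to be $l,k,m$, and set $a=t_k-t_l$ and $b=-(t_k-t_m+g/2)$. Then $\widetilde Y_{23}(b)=R_{km}$ and $\widetilde Y_{13}(a+b)=R_{lm}$, while $Y_{12}(a)$ is a scalar multiple of $R_{kl}$. This proves \eqref{ybe}.

\subsection{Evaluation}
Let $X$ be the right side of the formula in Lemma~\ref{matrixelement}, and put $z=\langle\phi,\chi\rangle$. We verify the conditions of Lemma~\ref{korepin} for $X$.

An operator $R_{kl}$ between sites of the same type is Hermitian and fixes both $\Omega(\phi)$ and $\Omega(\chi)$. So $X$ does not depend on how $\pi$ and $\pi'$ order the sites within each type. It follows that $X$ is symmetric in $u$.

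Start from the order $1,\dotsc,r,1',\dotsc,s'$, and move $1',2',\dotsc,s'$ in turn past all sites of the first type. This gives
\[X=\big\langle\Omega(\phi),T_s\dotsm T_1\,\Omega(\chi)\big\rangle,\qquad T_j=A_{1j}A_{2j}\dotsm A_{rj},\qquad A_{ij}=\frac{u_i-v_j-\sQ_{ij'}}{u_i-v_j-1}.\]
For $s=0$ we get $X=z^r$. The variable $v_1$ occurs only in $T_1$, which tends to the identity as $v_1\to\infty$. In that limit the site $1'$ contributes $\langle\overline\phi,\overline\chi\rangle=\zb$. Conditions (1) and (2) follow.

For condition (3), set $v_1=u_1$, so that $A_{11}=\sQ_{11'}$. Write $|\cdot\rangle_k$ and $\langle\cdot|_k$ for vectors and covectors at the site $k$. From the definition of $\sQ$,
\[\langle\overline\phi|_{j'}\,\sQ_{ij'}\,|\chi\rangle_i=|\phi\rangle_i\,\langle\overline\chi|_{j'}.\]
Consequently, for any unit vector $\eta$,
\begin{equation}\label{frozen}
\langle\overline\eta|_{j'}\,A_{ij}\,|\eta\rangle_i=|\eta\rangle_i\,\langle\overline\eta|_{j'}.
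\end{equation}
The factor $A_{11}$ is the first to act on the site $1$ and the last to act on the site $1'$. We can therefore replace it, together with $|\chi\rangle_1$ and $\langle\overline\phi|_{1'}$, by $|\phi\rangle_1\langle\overline\chi|_{1'}$.

Each $A_{i1}$ is the first factor to act on the site $i$. So \eqref{frozen} with $\eta=\chi$ removes $A_{21},\dotsc,A_{r1}$ one after another, and the site $1'$ contributes $\langle\overline\chi,\overline\chi\rangle=1$. Each $A_{1j}$ is the last factor to act on the site $j'$. So \eqref{frozen} with $\eta=\phi$ removes $A_{12},\dotsc,A_{1s}$, and the site $1$ contributes $\langle\phi,\phi\rangle=1$. The remaining expression is $X$ for $(u_2,\dotsc,u_r)$ and $(v_2,\dotsc,v_s)$.

All three conditions hold, and Lemma~\ref{korepin} gives $X=K(u;v;z)$. \qed

\end{document}
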